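# Nakayama equivalences for Fraïssé classes and finite length of permutation modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan and Li proved that, over a field, the Nakayama functor identifies finitely generated OI-modules modulo torsion with finite-dimensional OI-modules. We give a necessary and sufficient condition for this equivalence, for every Fraïssé class of finite relational structures, over every commutative ring, and without finite generation. The method also proves that permutation modules with finitely many orbits have finite length over every field, for every ω-categorical structure with no algebraicity and weak elimination of imaginaries.

## 1. Introduction

### Previous results

Gan and Li [GL, Theorem 1.2] proved that the Nakayama functor induces an equivalence
$$\mathrm{OI}\text{-mod}/\mathrm{OI}\text{-mod}^{\rm tor}\simeq \mathrm{OI}\text{-fdmod}$$
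over any field. Their proof uses the classification of injectives in [GS]. In characteristic zero, such equivalences are known for FI [SS, GLX], for VI [GLX], for $\mathrm{FI}^m$ [Z], and under the sufficient conditions of [DLLX]. These results concern locally noetherian module categories over fields.

Such an equivalence implies that permutation modules of the associated automorphism group have finite length. Two general questions about these modules are recorded in [E, Questions 1.1 and 1.2]:

- Are they noetherian for every ω-categorical structure [CE]?
- Do they have finite length for every structure that is homogeneous in a finite relational language [BFKM]?

The best results I know are those of Yang, Bojańczyk and Klin [YBK]. Over arbitrary fields, they prove finite length for free amalgamation classes in finite languages of **arity at most two**, possibly with a generic order. In characteristic zero they also treat structures with suitable finite approximations.

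### Setting

Let $R$ be a nonzero commutative ring. Let $\mathcal C$ be a Fraïssé class of finite relational structures, including the empty structure, viewed as a category under embeddings. Let $M$ be its Fraïssé limit, assumed infinite, and let $G=\operatorname{Aut}(M)$. We regard objects of $\mathcal C$ as finite subsets of $M$ when convenient. Write $G_A$ for the pointwise stabilizer of $A$. The category OI is the case $M=(\mathbb Q,<)$.

A *$\mathcal C$-module* is a functor from $\mathcal C$ to $R$-modules. It is

- *torsion* if each element is killed by some morphism;
- *bounded* if it vanishes on all but finitely many isomorphism classes;
- *locally bounded* if it is a union of bounded submodules.

Put $F_A=R\mathcal C(A,-)$ and $I_A=R^{\mathcal C(-,A)}$. The *Nakayama functor* is
$$(\nu X)(A)=F_A^*\otimes_{\mathcal C}X,$$
where $*$ is the objectwise $R$-dual. It preserves colimits and sends $F_A$ to $I_A$. Each $I_A$ is bounded, so $\nu X$ is always locally bounded. Since morphism sets are finite, every $R$-module $N$ satisfies
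$$\operatorname{Hom}_R((\nu X)(A),N)=\operatorname{Hom}_{\mathcal C}(X,F_A\otimes N).\tag{1}$$
So for finitely generated modules over a field, $\nu$ is the functor of [GL].

Consider three conditions.

- **(N)** For every finite $A\subset M$, all orbits of $G_A$ on $M\setminus A$ are infinite.
- **(I)** For all finite $A,B\subset M$, we have $\langle G_A,G_B\rangle=G_{A\cap B}$.
- **(L$_R$)** For every $B\in\mathcal C$ there are $D\in\mathcal C$ and $\mu\in R\mathcal C(B,D)$, with coefficient sum $1$, such that $\mu f=\mu f'$ for all $A$ and all $f,f'\in\mathcal C(A,B)$.

Condition (N) is "no algebraicity", or equivalently strong amalgamation. For ω-categorical $M$ satisfying (N), condition (I) is weak elimination of imaginaries. Condition (L$_R$) is a linear analogue of Moore's convex Ramsey property [Mo].

### New results

**Theorem A.** *The following are equivalent.*

1. *The functor $\nu$ induces an equivalence from $\mathcal C\text{-Mod}/\mathcal C\text{-Mod}^{\rm tor}$ to the category of locally bounded $\mathcal C$-modules.*
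2. *Conditions* (N), (I) *and* (L$_R$) *hold.*

*If $R$ is a field, they are also equivalent to:*

3. *The functor $\nu$ induces an equivalence from the full subcategory of the quotient on finitely generated modules to $\mathcal C\text{-fdmod}$.*

In the locally noetherian case, the source category in (3) is $\mathcal C\text{-mod}/\mathcal C\text{-mod}^{\rm tor}$. We do not assume local noetherianity, and it fails already for graphs: the submodule of $F_\emptyset$ generated at all cycles is not finitely generated.

**Theorem B.**

*(a) The equivalence holds over every $R$ for every Ramsey class of rigid structures satisfying* (N) *and* (I). *This includes:*

- *the linearly ordered members of any free amalgamation class, such as OI, ordered graphs and ordered hypergraphs;*
- *posets with a linear extension;*
- *ordered rational metric spaces.*

*For these classes and any field $k$, the $kG$-module $k[\operatorname{Emb}(A,M)]$ has length exactly $2^{|A|}$.*

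*(b) For any free amalgamation class, for posets, and for tournaments, the equivalence holds if and only if every $|\operatorname{Aut}(A)|$ is invertible in $R$. Over a field, this means characteristic $0$ for graphs and for posets, and characteristic $0$ or $2$ for tournaments.*

The theorem of Gan and Li is the OI case of (a), restricted to fields and finitely generated modules.

Finite length persists when (L$_R$) fails. Call an $RG$-module *smooth* if each vector is fixed by $G_S$ for some finite $S$. Such an $S$ is a *support* of the vector.

**Theorem C.** *Suppose that $G$ has finitely many orbits on each $M^n$ and satisfies* (N) *and* (I).

1. *If $R$ is noetherian, every finitely generated smooth $RG$-module is noetherian.*
2. *If $R$ is artinian, every such module has finite length.*
3. *Over a field, the simple smooth modules correspond bijectively to isomorphism classes of pairs $(A,W)$, where $A\in\mathcal C$ and $W$ is a simple $\operatorname{Aut}(A)$-module.*

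Consequently $k[X^n]$ has finite length over $\operatorname{Aut}(X)$, for every field $k$ and every structure $X$ interpretable in such an $M$ without parameters. Indeed, it is a finitely generated smooth $kG$-module.

By §5.1, Theorem C applies to free amalgamation classes in finite languages of **any arity**, with any finite number of generic orders. This removes the arity restriction in [YBK]. It also applies to the generic poset and to the generic metric spaces with distances in $\{1,\dots,D\}$. Part (3) is an analogue, in every characteristic, of Tsankov's classification of unitary representations [T].

We do not settle the two general questions above in full. Categories such as VI, whose objects carry operations, are outside our setting.

The main tool is a family of exact functors $\Delta_A$, analogous to the iterated derivatives of FI- and OI-modules. The alternating sums used to prove their exactness are a version of the "cogs" of [BFKM, YBK].

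## 2. Smooth representations

We use the following result [Gab, III.2, Proposition 5].

**Gabriel's criterion.** If an exact functor $\Phi:\mathcal A\to\mathcal B$ of abelian categories has a right adjoint with invertible counit, then it induces an equivalence $\mathcal A/\ker\Phi\simeq\mathcal B$.

Let $\operatorname{Rep}$ be the Grothendieck category of smooth $RG$-modules. Define
$$\mathsf T:\mathcal C\text{-Mod}\to\operatorname{Rep},\qquad \mathsf TX=\varinjlim_{B\subset M\text{ finite}}X(B).$$
This functor is exact and preserves colimits. By the extension property of $M$, its kernel consists of the torsion modules. It sends $F_A$ to
$$P_A=R[\operatorname{Emb}(A,M)]=R[G/G_A].$$
Its right adjoint is
$$(\mathsf SV)(A)=\operatorname{Hom}_G(P_A,V)=V^{G_A}.$$
Smoothness says that the counit is invertible. So $\mathsf T$ identifies $\mathcal C\text{-Mod}/\mathcal C\text{-Mod}^{\rm tor}$ with $\operatorname{Rep}$. This is well known; compare [DLLX].

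Write $V_H$ for the coinvariants of a subgroup $H$.

**Lemma 2.1.** *Condition* (L$_R$) *holds if and only if $V\mapsto V_G$ is exact on $\operatorname{Rep}$. In that case, coinvariants are exact on smooth representations of every open subgroup, and every $|\operatorname{Aut}(A)|$ is invertible in $R$.*

*Proof.* Assume (L$_R$). Coinvariants are always right exact, so we must show that they preserve injections. Let $W\subset V$, and suppose that $w\in W$ has the form $\sum_i(g_i-1)v_i$ with $v_i\in V$.

Choose supports $A_i$ of the $v_i$, and a finite set $B$ containing all $A_i\cup g_iA_i$. Take $\mu$ for $B$ as in (L$_R$), and regard it as an element of $P_B$. Extend its embeddings to automorphisms, obtaining $\tilde\mu\in RG$ with coefficient sum $1$. Applying (L$_R$) to the inclusion $A_i\to B$ and to $g_i|_{A_i}$ gives $\tilde\mu g_iv_i=\tilde\mu v_i$. Hence $\tilde\mu w=0$, and $w$ vanishes in $W_G$.

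Conversely, assume exactness and fix $B$. Consider
$$\varphi:F_B\longrightarrow\bigoplus_{A\subset B}\ \bigoplus_{f,f'\in\mathcal C(A,B)}F_A,\qquad \mu\longmapsto(\mu f-\mu f').\tag{2}$$
The map $\mathsf T\varphi$ is zero on coinvariants. By exactness, its kernel maps onto $(P_B)_G=R$. This gives (L$_R$).

For an open subgroup $H$, the functor $RG\otimes_{RH}-$ is exact and preserves smoothness, and $(RG\otimes_{RH}V)_G=V_H$. So $H$-coinvariants are exact.

Taking $H$ to be the setwise stabilizer of $A$, we see that coinvariants are exact for its quotient $\Gamma=\operatorname{Aut}(A)$. Apply this to the norm embedding $N\to R\Gamma\otimes N$. It follows that multiplication by $|\Gamma|$ is injective on every $R$-module $N$. Taking $N=R/|\Gamma|R$ shows that $|\Gamma|$ is invertible. ∎

## 3. The functors $\Delta_A$

For finite $A\subset M$ and smooth $V$, let $V^{[A]}$ be the span of the vectors that have a support not containing $A$. Put
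$$\Delta_AV=V/V^{[A]}.$$
In particular, $\Delta_\emptyset V=V$. Each $g\in G$ induces an isomorphism $\Delta_AV\to\Delta_{gA}V$, and $\Delta_AV$ is a smooth representation of the setwise stabilizer $G_{\{A\}}$.

**Lemma 3.1.** *Under* (N), *the functor $\Delta_A$ is exact.*

*Proof.* It suffices to show that $V\mapsto V^{[A]}$ is exact. Let $0\to W\to V\to Q\to0$ be exact.

Suppose that $q\in Q$ has a support $S$ missing some $a\in A$. Lift $q$ to $v\in V$, with support $S'$. By (N), there is $g\in G_S$ with $g^{-1}a\notin S'$. Then $gv$ lifts $q$ and has a support missing $a$. So $V^{[A]}\to Q^{[A]}$ is onto.

It remains to prove $W\cap V^{[A]}\subset W^{[A]}$. Write $A=\{a_1,\dots,a_n\}$ and let $w\in W\cap V^{[A]}$. There are a finite set $S\supset A$ and a decomposition $w=\sum_i v_i$ in $V$ such that $S\setminus\{a_i\}$ supports $v_i$.

Set $S_0=S$. Using (N), successively choose
$$h_i\in G_{S_{i-1}\setminus\{a_i\}}\quad\text{with}\quad a_i':=h_ia_i\notin S_{i-1},$$
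and put $S_i=S_{i-1}\cup\{a_i'\}$. For $J=\{j_1<\dots<j_r\}\subset\{1,\dots,n\}$, let $h_J=h_{j_r}\cdots h_{j_1}$. This element sends $a_j$ to $a_j'$ for $j\in J$, and fixes the other points of $S$.

Thus $h_J$ and $h_{J\cup\{i\}}$ agree on $S\setminus\{a_i\}$. It follows that $\sum_J(-1)^{|J|}h_J$ kills every $v_i$, and hence kills $w$. Therefore
$$w=-\sum_{J\ne\emptyset}(-1)^{|J|}h_Jw.$$
Each $h_Jw$ lies in $W$ and has support $h_JS$, which misses $a_j$ for $j\in J$. So $w\in W^{[A]}$. ∎

**Lemma 3.2.** *Under* (N), *there is an isomorphism*
$$(\nu X)(A)\cong(\Delta_A\mathsf TX)_{G_A},$$
*natural in $X$.*

*Proof.* A vector of $P_A\otimes N$ involves finitely many embeddings. So (N) gives the following fact.

(∗) A vector of $P_A\otimes N$ is fixed by $G_S$ if and only if every embedding occurring in it has image in $S$.

Hence $\mathsf S(P_A\otimes N)=F_A\otimes N$. Put $V=\mathsf TX$. By (1) and adjunction,
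$$\operatorname{Hom}_R((\nu X)(A),N)=\operatorname{Hom}_G(V,P_A\otimes N).$$

Given a $G$-map $V\to P_A\otimes N$, let $\lambda:V\to N$ take the coefficient of the inclusion $A\subset M$. Then $\lambda$ is $G_A$-invariant, and the map is
$$v\longmapsto\sum_{g\in G/G_A}g|_A\otimes\lambda(g^{-1}v).$$
By (∗), $\lambda$ kills $V^{[A]}$.

Conversely, let $\lambda$ be a $G_A$-invariant linear map killing $V^{[A]}$. If $S$ supports $v$, then $\lambda(g^{-1}v)\neq0$ forces $gA\subset S$. So the displayed sum is finite and defines a $G$-map. Thus
$$\operatorname{Hom}_G(V,P_A\otimes N)=\operatorname{Hom}_R((\Delta_AV)_{G_A},N).$$
Now apply Yoneda's lemma. ∎

Say that $V$ has *degree at most $d$* if $\Delta_AV=0$ whenever $|A|>d$. Degree at most $-1$ means $V=0$. If $V$ is generated by vectors with supports of size at most $d$, then it has degree at most $d$. In particular, finitely generated representations have finite degree.

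**Lemma 3.3.** *Assume* (I). *If $V$ has degree at most $d$ and $|A|=d$, then $G_A$ acts trivially on $\Delta_AV$.*

*Proof.* Fix $u\in\Delta_AV$. By (I), the finite sets $B\supset A$ such that $G_B$ fixes $u$ are closed under intersection. Let $B_0$ be the least one.

For $s\notin A$, we have
$$V=V^{[A\cup\{s\}]}=V^{[A]}+V^{[\{s\}]}.$$
So $u$ is represented by a vector with a support missing $s$, and therefore $s\notin B_0$. Hence $B_0=A$. ∎

For a module $W$ over $\operatorname{Aut}(A)=G_{\{A\}}/G_A$, put
$$\operatorname{Ind}(A,W)=RG\otimes_{RG_{\{A\}}}W.$$
This is a direct sum of copies of $W$, indexed by the subsets $gA$. The summand indexed by $gA$ is supported by $gA$, so the module has degree at most $|A|$.

Under (N), a vector with support $S$ has nonzero components only at subsets of $S$. Therefore:

(∗∗) For $|B|=|A|$, the quotient map to $\Delta_B\operatorname{Ind}(A,W)$ is projection onto the summand indexed by $B$. This quotient is zero if $B\not\cong A$.

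**Lemma 3.4.** *Assume* (N) *and* (I), *and let $V$ have degree at most $d$, where $d\geq0$. There is a map*
$$\theta:V\longrightarrow\bigoplus_A\operatorname{Ind}(A,\Delta_AV)$$
*whose kernel and cokernel have degree at most $d-1$. Here $A$ runs over the isomorphism classes of size $d$.*

*Proof.* By Lemma 3.3, the target is well defined and equals $\bigoplus_B\Delta_BV$, where $B$ runs over all $d$-element subsets of $M$. Let $\theta(v)$ be the family of classes of $v$.

If $S$ supports $v$, only subsets $B\subset S$ contribute. So $\theta$ is well defined, and it is equivariant. By (∗∗), $\Delta_B\theta$ is an isomorphism when $|B|=d$. When $|B|>d$, its source and target are zero. Apply Lemma 3.1. ∎

## 4. Proof of Theorem A

By Yoneda's lemma,
$$\operatorname{Hom}_{\mathcal C}(Y,I_A\otimes N)=\operatorname{Hom}_R(Y(A),N).$$
This has two consequences. First, every bounded module $Y$ embeds in the finite sum $\bigoplus_A I_A\otimes Y(A)$, which is again bounded. Second, the map
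$$\nu:\operatorname{Hom}(F_B,F_A\otimes N)\longrightarrow\operatorname{Hom}(I_B,I_A\otimes N)\tag{3}$$
is bijective. Indeed, it is the canonical isomorphism
$$R\mathcal C(A,B)\otimes N\longrightarrow\operatorname{Hom}_R(R^{\mathcal C(A,B)},N).$$

**Condition 2 implies condition 1.** Lemmas 2.1, 3.1 and 3.2 show that $\nu$ is exact and kills torsion modules.

Suppose that $X$ is not torsion. Choose a nonzero cyclic subrepresentation $V\subset\mathsf TX$, and a set $A$ of largest size with $\Delta_AV\neq0$. By Lemma 3.3 and exactness,
$$0\neq\Delta_AV=(\Delta_AV)_{G_A}\hookrightarrow(\nu X)(A).$$
So $\ker\nu$ consists exactly of the torsion modules.

The right adjoint of $\nu$ is $(\nu^{-1}Y)(B)=\operatorname{Hom}(I_B,Y)$. By (3), the unit is invertible on $F_A\otimes N$. By the triangle identity, the counit is invertible on $I_A\otimes N$.

Every bounded module is the kernel of a map between finite sums of such modules. Since $\nu\nu^{-1}$ is left exact, the counit is invertible on bounded modules. Each $I_B$ is finitely generated, so $\nu\nu^{-1}$ preserves directed unions. Thus the counit is invertible on all locally bounded modules, and Gabriel's criterion applies.

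**Condition 1 implies condition 3.** An equivalence preserves finitely generated objects. In $\operatorname{Rep}$, these are the images under $\mathsf T$ of finitely generated $\mathcal C$-modules. Over a field, the finitely generated locally bounded modules are the finite-dimensional ones.

**Condition 1 or 3 implies condition 2.** Let $\bar\nu$ be the equivalence, so that $\bar\nu\mathsf T\cong\nu$. Its source is $\operatorname{Rep}$ or the finitely generated part of $\operatorname{Rep}$. In both categories, monomorphisms are injective and epimorphisms are surjective.

By (3) and full faithfulness of $\bar\nu$, the map
$$\operatorname{Hom}(F_B,F_A)\longrightarrow\operatorname{Hom}_G(P_B,P_A)$$
is bijective. So $P_A^{G_B}$ is spanned by the embeddings with image in $B$. If some $a\notin B$ had a finite $G_B$-orbit, its orbit sum in $P_{\{a\}}$ would contradict this. This proves (N).

Next, let $H=\langle G_A,G_B\rangle$ and $V=R[G/H]$. The module $\bar\nu V$ is a quotient of $I_A$, so it is bounded. It therefore embeds in a finite sum of modules $I_D\otimes N$, with each $N$ finite-dimensional in case 3. Hence $V$ embeds in a finite sum of modules $P_D\otimes N$. By (∗), a vector of this sum fixed by $G_A$ and $G_B$ is fixed by $G_{A\cap B}$. Applying this to the coset $H$ proves (I).

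Finally, let $\varphi$ be the map (2), and put $Y=\ker(\nu\varphi)\subset I_B$. The map $\nu\varphi$ vanishes at the empty structure, so $Y(\emptyset)=R$. Hence the map $Y\to I_\emptyset$ induced by the augmentation $F_B\to F_\emptyset$ is onto.

Transporting this through $\bar\nu$ gives a map $V'\to P_B$ that is killed by $\mathsf T\varphi$ and whose composite with the augmentation $P_B\to R$ is onto. So $\ker\mathsf T\varphi$ contains an element with coefficient sum $1$. This proves (L$_R$). ∎

## 5. Proof of Theorem B

### 5.1. Checking (N) and (I)

All the specific classes named in Theorem B and after Theorem C have strong amalgamation, so they satisfy (N).

**Lemma 5.1.** *Assume* (N). *If every $G_C$, for finite $C$, is primitive on each of its orbits, then* (I) *holds.*

*Proof.* Suppose that a subgroup $H$ contains $G_A$ and $G_B$. Let $a\in A\setminus B$ and $C=A\setminus\{a\}$. By primitivity, $G_A$ is a maximal subgroup of $G_C$. The group $H\cap G_C$ contains $G_A$. It also contains $G_{B\cup C}$, which moves $a$ by (N). Hence $H\supset G_C$. Repeat until all points of $A\setminus B$ have been removed. ∎

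To check primitivity, let $\sim$ be a $G_C$-invariant equivalence relation on an orbit $O$, with $x\sim y$ for some $x\neq y$. Call $x'\ne x$ a *twin* of $x$ if it lies in the $G_{C\cup\{y\}}$-orbit of $x$. Every twin satisfies $x'\sim y\sim x$. We show that $\sim$ is universal in each case.

*Free amalgamation classes with $m\ge0$ generic orders.* Freely amalgamate two copies of $C\cup\{x,y\}$ over $C\cup\{y\}$. In each order, put the new point immediately before or after $x$, as desired. The resulting twins show that any two points of $O$ that are freely amalgamated over $C$, ignoring the orders, are equivalent. Given any two points of $O$, some third point of $O$ is free from both over $C$.

*Posets, posets with a linear extension, and tournaments.* These classes have binary languages and are closed under substituting a two-element structure for a point. Hence every $G_C$-orbit of pairs of distinct points of $O$ contains a pair $(x,x')$ with $x'$ a twin.

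*Metric spaces, ordered or not.* For rational distances, twins exist at every sufficiently small rational distance $\varepsilon>0$. For distances in $\{1,\dots,D\}$, they exist at distance $\varepsilon=1$. So points of $O$ at such a distance are equivalent. Any two points of $O$ are at distance $n\varepsilon$ for a suitable $n$ and such an $\varepsilon$. Join them by points $x_0,\dots,x_n$ with $d(x_i,x_j)=|i-j|\varepsilon$, all related to $C$ in the same way as $x$. The triangle inequalities hold because $n\varepsilon\le2d(x,c)$ for every $c\in C$.

### 5.2. Ramsey classes

By [KPT], if $\mathcal C$ is a Ramsey class of rigid structures, then every continuous action of $G$ on a nonempty compact Hausdorff space has a fixed point. We use this as Evans does in [E, §2].

Let $W\subset V$ be smooth representations, and let $\chi:W\to\mathbb R/\mathbb Z$ be a $G$-invariant additive character. Its extensions to $V$ form a nonempty compact space under pointwise convergence. The action of $G$ on this space is continuous because $V$ is smooth. So $\chi$ has an invariant extension.

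Characters separate points, so $W_G\to V_G$ is injective. By Lemma 2.1, (L$_R$) holds for every $R$.

The classes listed in Theorem B(a) are Ramsey, by theorems of Nešetřil–Rödl and Nešetřil; see [HN, Ne]. Finally, when all objects are rigid, simple finite-dimensional $\mathcal C$-modules are one-dimensional. Over a field, the length of $P_A$ is therefore
$$\dim I_A=\sum_{[B]}|\mathcal C(B,A)|=2^{|A|}.$$
This proves (a).

### 5.3. Classes with a Katětov functor

Consider the following property.

**(K)** There is a functor $K$ from $\mathcal C$ to the category of structures isomorphic to $M$ and embeddings, together with natural embeddings $A\to K(A)$.

Kubiś and Mašulović [KM, §§2–3] obtain (K) by iterating a Katětov functor. They construct Katětov functors for posets, for tournaments and, following Bilge and Melleray, for free amalgamation classes. These constructions apply to the empty structure too.

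**Proposition 5.2.** *Under* (N), (I) *and* (K), *condition* (L$_R$) *holds if and only if every $|\operatorname{Aut}(A)|$ is invertible in $R$.*

*Proof.* Necessity is part of Lemma 2.1. For sufficiency, let $J$ be an injective $R$-module with trivial $G$-action. We show that $J$ is injective in $\operatorname{Rep}$. Since
$$\operatorname{Hom}_G(V,J)=\operatorname{Hom}_R(V_G,J),$$
this statement for all $J$ gives exactness of coinvariants.

Choose an injective resolution $J\to E^\bullet$ in $\operatorname{Rep}$.

*Step 1: $H^i(\mathsf SE^\bullet)=0$ for $i>0$.* Define $\mathsf S':\operatorname{Rep}\to\mathcal C\text{-Mod}$ by
$$(\mathsf S'V)(A)=\varinjlim_{B\subset K(A)\text{ finite}}(\mathsf SV)(B).$$
An isomorphism $K(A)\cong M$ identifies this $R$-module with $V$, naturally in $V$. So $\mathsf S'$ is exact. The embeddings $A\to K(A)$ give a natural transformation $\mathsf S\to\mathsf S'$, which is invertible on trivial representations.

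Thus $\mathsf T\mathsf S'E^\bullet$ is a resolution of $J$. By injectivity, it maps to $E^\bullet$ by a chain map extending $\mathrm{id}_J$. Taking the adjoint gives the second arrow in
$$\mathsf SE^\bullet\longrightarrow\mathsf S'E^\bullet\longrightarrow\mathsf SE^\bullet.$$
Since $\mathsf S$ is fully faithful, the composite comes from an endomorphism of $E^\bullet$ extending $\mathrm{id}_J$. It is therefore homotopic to the identity. The middle complex has no positive cohomology, which proves the claim.

*Step 2: $\operatorname{Ext}^i(\operatorname{Ind}(A,W),J)=0$ for $i>0$.* Each $(E^i)^{G_A}$ is an injective $R$-module, because $P_A\otimes_R-$ is exact. By Step 1, the complex $0\to J\to(E^\bullet)^{G_A}$ is exact. It consists of injectives and is bounded below, so it splits. Hence, for every $R$-module $N$,
$$\operatorname{Ext}^i(P_A\otimes N,J)=H^i\operatorname{Hom}_R(N,(E^\bullet)^{G_A})=0\qquad(i>0).$$
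By averaging over $\operatorname{Aut}(A)$, the module $\operatorname{Ind}(A,W)$ is a summand of $P_A\otimes N$, where $N$ is the underlying $R$-module of $W$. This proves the claim. The same vanishing holds for direct sums of such modules.

*Step 3.* We prove that $\operatorname{Ext}^{>0}(V,J)=0$ for every $V$ of finite degree, by induction on the degree. Take $\theta$ as in Lemma 3.4. The vanishing holds for its kernel and cokernel by induction, and for its target by Step 2. The long exact sequences give it first for the image of $\theta$, and then for $V$.

In particular, $\operatorname{Ext}^1(V,J)=0$ for every quotient $V$ of a generator $P_A$. By Baer's criterion, $J$ is injective. ∎

Graphs and posets have all finite symmetric groups among their automorphism groups. Automorphism groups of finite tournaments have odd order, and circulant tournaments show that every odd prime divides one of these orders. This completes the proof of Theorem B. ∎

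**Remark.** In general, (L$_R$) is stronger than invertibility of the numbers $|\operatorname{Aut}(A)|$. Take finite cyclic orders, with $M=\mathbb Q$ and $R=\mathbb Q$. Condition (N) holds. So does (I), by Lemma 5.1: $G$ is 2-transitive, and for nonempty $C$ the group $G_C$ acts on each complementary interval as $\operatorname{Aut}(\mathbb Q,<)$.

Put $e(x,y)=\operatorname{sgn}(y-x)$. Every positively oriented triple satisfies
$$e(x,y)+e(y,z)+e(z,x)=1.$$
Suppose that $\mu$ witnesses (L$_R$) for a triple. Its restriction to each pair is invariant under swapping the two points, so $e$ vanishes on that restriction. Evaluating the displayed identity on $\mu$ gives $0=1$. Thus the Nakayama equivalence fails for cyclic orders even in characteristic zero.

## 6. Proof of Theorem C

Assume the hypotheses of Theorem C, with $R$ noetherian. Call a $G$-set *finitary* if it has open stabilizers and finitely many orbits. Since $G$ has finitely many orbits on each $M^n$, finitary sets are closed under products and fibre products. Also, a finitary set has finitely many orbits under any open subgroup. In particular, a finitely generated smooth representation is finitely generated over each $G_A$.

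Say that $V\in\operatorname{Rep}$ is $FP_\infty$ if $\operatorname{Ext}^i(V,-)$ commutes with filtered colimits for all $i\ge0$. We need two standard facts.

**(F1)** If two terms of a short exact sequence are $FP_\infty$, so is the third. This follows from the five lemma.

**(F2)** If $V$ is finitely generated and $V/W$ is $FP_\infty$, then $W$ is finitely generated.

To prove (F2), write $V/W=\varinjlim V/W'$, where $W'$ runs over the finitely generated subrepresentations of $W$. The identity of $V/W$ lifts to some $V/W'$. Then $W/W'$ is a summand of $V/W'$, so it is finitely generated. Hence so is $W$.

The next lemma is an instance of a standard property of coherent topoi. We include the Čech argument.

**Lemma 6.1.** *For finitary $X$, the module $R[X]$ is $FP_\infty$. So is $\operatorname{Ind}(A,W)$ whenever $W$ is finitely generated over $R$.*

*Proof.* Write $V(X)=\operatorname{Hom}_G(R[X],V)$ for the module of equivariant functions $X\to V$.

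We first check that $V\mapsto V(X)$ commutes with filtered colimits. We may take $X=G/H$, so that $V(X)=V^H$. Injectivity of the comparison map is immediate. An $H$-fixed vector in a colimit lifts to a vector $v$ fixed by an open subgroup $H'\subset H$. There are finitely many double cosets $H'hH'$ in $H$. At some later stage, the image of $v$ is fixed by representatives of all of them, and hence by $H$. This proves surjectivity.

Call $J\in\operatorname{Rep}$ *flasque* if
$$0\to J(X)\to J(Y)\to J(Y\times_XY)\to J(Y\times_XY\times_XY)\to\cdots$$
is exact for every surjection $Y\to X$ of finitary sets. Injectives are flasque, because
$$\cdots\to R[Y\times_XY]\to R[Y]\to R[X]\to0$$
is exact. By the previous paragraph, filtered colimits of flasque objects are flasque.

Let $0\to J\to E\to Q\to0$ be exact, with $J$ flasque and $E$ injective. We claim that $E(X)\to Q(X)$ is onto.

Let $t\in Q(X)$. For each orbit representative $x\in X$, choose a lift $e_x\in E$ of $t(x)$. Let $Y\subset X\times E$ be the union of the orbits of the pairs $(x,e_x)$. Then $Y$ is finitary, and the second projection $\tilde t\in E(Y)$ lifts the pullback of $t$.

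The coboundary of $\tilde t$ is a cocycle in $J(Y\times_XY)$, so it is the coboundary of some $j\in J(Y)$. Then $\tilde t-j$ descends to a lift of $t$ in $E(X)$. This proves the claim.

It follows that $\operatorname{Ext}^1(R[X],J)=0$ and that $Q$ is flasque. By dimension shifting, $\operatorname{Ext}^{>0}(R[X],J)=0$.

Now take functorial injective resolutions of the terms of a filtered diagram. Their colimit is a flasque resolution of the colimit, so it computes $\operatorname{Ext}^i(R[X],-)$. Since $V\mapsto V(X)$ commutes with filtered colimits, $R[X]$ is $FP_\infty$.

Finally, resolve $W$ by finitely generated free $R[\operatorname{Aut}(A)]$-modules. Inducing gives a resolution $Q_\bullet\to\operatorname{Ind}(A,W)$ by finite sums of copies of $P_A$. The first-quadrant spectral sequence
$$\operatorname{Ext}^q(Q_p,-)\Longrightarrow\operatorname{Ext}^{p+q}(\operatorname{Ind}(A,W),-)$$
proves the last assertion. ∎

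**Proof of part 1.** We show by induction on the degree that every finitely generated $V$ is $FP_\infty$. The case $V=0$ is clear.

Let $V$ have degree at most $d$, where $d\ge0$, and let $\theta:V\to E$ be the map of Lemma 3.4. For $|A|=d$, the module $\Delta_AV$ is finitely generated over $RG_A$ and has trivial $G_A$-action. It is therefore finitely generated over $R$. There are finitely many isomorphism classes of size $d$. So $E$ is finitely generated, and it is $FP_\infty$ by Lemma 6.1.

The cokernel of $\theta$ is finitely generated of degree at most $d-1$, so it is $FP_\infty$ by induction. By (F1), the image of $\theta$ is $FP_\infty$. By (F2), the kernel is finitely generated. It also has degree at most $d-1$, so it is $FP_\infty$. By (F1), so is $V$.

Now let $W$ be any subrepresentation of a finitely generated $V$. The quotient $V/W$ is finitely generated, hence $FP_\infty$. By (F2), $W$ is finitely generated.

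**Proof of part 2.** Let $R$ be artinian. By part 1, it suffices to show that every descending chain $V_0\supset V_1\supset\cdots$ of finitely generated representations stabilizes.

Suppose that, for some $i$ and some $d\ge0$, every $V_i/V_j$ with $j\ge i$ has degree at most $d$. This holds initially for $i=0$ and large $d$.

For $|A|=d$, Lemma 3.3 shows that $\Delta_A(V_i/V_j)$ is a quotient of $(V_i)_{G_A}$. The latter is finitely generated over $R$, so it has finite length. Thus the length of $\Delta_A(V_i/V_j)$ is bounded and nondecreasing in $j$.

There are finitely many orbits of such sets $A$. So there is $i'\geq i$ such that all these lengths are constant for $j\ge i'$. By exactness of $\Delta_A$, every $V_{i'}/V_j$ with $j\ge i'$ has degree at most $d-1$. Repeating the argument, we reach degree at most $-1$. The chain is then constant.

**Proof of part 3.** Let $R$ be a field and $W$ a simple $\operatorname{Aut}(A)$-module. Every nonzero subrepresentation $V\subset\operatorname{Ind}(A,W)$ contains a vector with nonzero $A$-component. By Lemma 3.1 and (∗∗), $\Delta_AV$ is a nonzero submodule of $W$, so it equals $W$.

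Consequently $\operatorname{Ind}(A,W)$ contains no direct sum of two nonzero subrepresentations. By part 2, it has a simple socle $L(A,W)$.

The sets $B$ of largest size with $\Delta_BL(A,W)\neq0$ are exactly the copies of $A$, and $\Delta_AL(A,W)=W$. So $L(A,W)$ determines the pair $(A,W)$ up to isomorphism.

Conversely, let $L$ be simple. Choose $A$ of largest size with $\Delta_AL\neq0$, and a simple quotient $W$ of the finite-dimensional $\operatorname{Aut}(A)$-module $\Delta_AL$. The map $\theta$ gives a nonzero map $L\to\operatorname{Ind}(A,W)$. Hence $L\cong L(A,W)$. ∎
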